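\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ns}{\mathbin{\#}}

\begin{document}

\title{Hereditary triangulated categories and self-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a hereditary triangulated category, an indecomposable object has self-extensions only in degrees $0$ and $1$. We prove a strong converse under a chain condition and a boundedness condition, both of which hold in the bounded derived category of any noetherian abelian category: if the degrees of the self-extensions of indecomposable objects are bounded from below, or from above, then the category is hereditary. This sharpens the two characterizations of Chen and Ringel. Neither condition can be omitted, even for Krull--Schmidt categories. As an application, we characterize piecewise hereditary noetherian rings.
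\end{abstract}

\maketitle

\section{Introduction}

A triangulated category is \emph{hereditary} if it is triangle equivalent to the bounded derived category of a hereditary abelian category. Chen and Ringel found two ways to recognize such a category $\D$. The first asks for a subcategory $\mathcal{A}$ whose shifts generate $\D$ additively, such that $\Hom(A,B[m])=0$ for all $A,B\in\mathcal{A}$ and $m<0$; see \cite[Theorem 2.3]{CR}. The second asks that no path of indecomposable objects, of any length, leads from $X[1]$ to $X$; see \cite[Theorem 5.1]{CR}. Hubery \cite{Hu} showed that one obtains a triangle equivalence even if $\D$ is not assumed to be algebraic.

Happel and Zacharia \cite{HZ} deduced from the second criterion that a finite dimensional algebra is piecewise hereditary if its indecomposable perfect complexes have bounded length. A version for proper connective dg algebras is given in \cite{QT}. These results also compare different objects, since the length of a complex is measured against the algebra.

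We show that it is enough to compare each indecomposable object with itself. Consider the set
$$S(\D)=\{n\in\Z \mid \Hom(X,X[n])\neq 0 \text{ for some indecomposable object } X\}.$$
Assume that $\D$ satisfies a chain condition, which holds if its endomorphism rings are noetherian, or if it has a bounded $t$-structure with a noetherian heart. Our first main result is a dichotomy: \emph{either $S(\D)\subseteq\{0,1\}$, or $S(\D)$ is unbounded in both directions}; see Theorem \ref{thm:A}. Assume in addition that each object $G$ satisfies $\Hom(G,G[i])=0$ for $i\ll 0$ or for $i\gg0$, as it does whenever there is a bounded $t$-structure. Our second main result states that \emph{the first case occurs precisely when $\D$ is hereditary}; see Theorem \ref{thm:B}.

For these categories, the first criterion of Chen and Ringel therefore has to be checked only for $A=B$. In the second one, paths may be replaced by single morphisms $X[n]\to X$, where $X$ runs through the indecomposable objects and $n$ exceeds any fixed bound. A bound on the length of the indecomposable complexes makes $S(\D)$ finite, so the theorem of Happel and Zacharia is a special case. As far as we know, the criterion by self-extensions is new even for finite dimensional algebras.

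One would like to have this criterion under the sole assumption of \cite[Section 5]{CR}, that objects are finite direct sums of indecomposable ones. That statement is false. We construct two non-hereditary Krull--Schmidt categories with $S(\D)\subseteq\{0,1\}$. One is Hom-finite and the other has a bounded $t$-structure, so each of our two assumptions is needed.

Section 2 introduces the chain condition and proves a descent lemma. In Section 3, we use the lemma to shorten paths and to produce self-extensions. Section 4 contains the two main theorems and the application to noetherian rings. The counterexamples are given in Section 5.

\section{A chain condition on triangulated categories}

In this section, we recall the known characterizations and set up the induction on which the later proofs rest. Throughout, $\D$ is an essentially small triangulated category with translation functor $[1]$. It need not be algebraic or have split idempotents.

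\subsection{Hereditary triangulated categories}

For a class $\mathcal{S}$ of objects, $\add\mathcal{S}$ consists of the finite direct sums of objects in $\mathcal{S}$. A \emph{path} is a sequence $X_0,\dots,X_n$ of indecomposable objects such that, for each $i$, we have $\Hom(X_{i-1},X_i)\neq0$ or $X_i=X_{i-1}[1]$. A \emph{block} is a nonzero triangulated category which is not a product of two nonzero ones.

\begin{thm}[{\cite[Theorems 2.3 and 5.1]{CR}, \cite{Hu}}]\label{thm:CR}
The following statements hold.
\begin{enumerate}
\item $\D$ is hereditary if and only if it has a full additive subcategory $\mathcal{H}$ with $\D=\add(\bigcup_{n\in\Z}\mathcal{H}[n])$ and $\Hom(\mathcal{H},\mathcal{H}[m])=0$ for $m<0$.
\item Let $\D$ be a block whose objects are finite direct sums of indecomposable ones, and let $X$ be indecomposable. Then $\D$ is hereditary if and only if there is no path from $X[1]$ to $X$.
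\end{enumerate}
\end{thm}

If all objects are finite direct sums of indecomposable ones, then $\D$ is a direct sum of blocks; see \cite[Subsection 4.1]{CR}. By (1), it is hereditary as soon as all its blocks are.

If $\D=\mathbf{D}^b(\mathcal{H})$ with $\mathcal{H}$ hereditary, each indecomposable object $X$ lies in $\mathcal{H}[\delta(X)]$ for a unique integer $\delta(X)$. For indecomposable objects $X$ and $Y$, we have
\begin{equation}\label{eq:deg}
\Hom(X,Y)\neq0\quad\Longrightarrow\quad \delta(X)\leq\delta(Y)\leq\delta(X)+1.
\end{equation}
In particular, $S(\D)\subseteq\{0,1\}$.

\subsection{The chain condition}

For an object $G$, let $\langle G\rangle$ be the smallest full subcategory which contains $G$ and is closed under isomorphisms, direct summands and extensions. Closing also under $[\pm1]$, we obtain $\thick(G)$. We often use that $\Hom(A,B)=0$ implies $\Hom(\langle A\rangle,\langle B\rangle)=0$.

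We say that $\D$ satisfies the \emph{chain condition} if, for each object $G$, there is a covariant or contravariant cohomological functor $H$ from $\D$ to an abelian category such that $H(G)$ is noetherian and $H(Z)\neq0$ for every nonzero $Z\in\langle G\rangle$. This condition passes to thick subcategories.

\begin{exm}\label{exm:chain}
(1) The chain condition holds if the endomorphism ring of each object is left or right noetherian, for instance, if $\D$ is Hom-finite over a field. Take $H=\Hom(G,-)$ or $H=\Hom(-,G)$, with values in $\End(G)$-modules. If $Z\in\langle G\rangle$ and $H(Z)=0$, then $\Hom(Z,Z)=0$.

(2) It holds if $\D$ has a bounded $t$-structure with a noetherian heart. Take $H=\bigoplus_{i\in\Z}H^i$.
\end{exm}

We write $\alpha\ns\beta$ for the natural sum of two ordinals. It is the least ordinal which exceeds all $\alpha'\ns\beta$ and $\alpha\ns\beta'$ with $\alpha'<\alpha$ and $\beta'<\beta$. This operation is commutative, associative and strictly increasing in each variable. In the Hom-finite case, one may take $\ell(Z)=\dim\Hom(G,Z)$ below and read $\ns$ as $+$.

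\begin{lem}\label{lem:length}
Assume the chain condition, and let $G$ be an object. Then there is an ordinal-valued function $\ell$ on the isomorphism classes in $\langle G\rangle$ such that
\begin{enumerate}
\item $\ell(Z)>0$ for $Z\neq0$;
\item $\ell(Y)\leq\ell(X)\ns\ell(Z)$ for each exact triangle $X\to Y\to Z\to X[1]$ with $X,Z\in\langle G\rangle$;
\item $\ell(X\oplus Z)=\ell(X)\ns\ell(Z)$.
\end{enumerate}
Consequently, each object of $\D$ is a finite direct sum of indecomposable objects.
\end{lem}

\begin{proof}
We use the ordinal length of \cite{Gu,Br}. For a noetherian object $A$, it is defined by noetherian recursion: $\len A$ is the least ordinal which exceeds the lengths of all proper quotients of $A$. The following facts are proved by induction on $\len A$.

If $A'\subseteq A$, then $\len A'\leq\len A$, since each proper quotient of $A'$ embeds in a proper quotient of $A$. Put $A''=A/A'$. A proper quotient of $A$ is an extension of a quotient of $A''$ by a quotient of $A'$, and at least one of these two is proper. Hence $\len A\leq\len A'\ns\len A''$. If $A=A'\oplus A''$ and $\alpha<\len A'$, choose a proper quotient $B$ of $A'$ with $\len B\geq\alpha$. Then $\len A>\len(B\oplus A'')\geq\alpha\ns\len A''$. By symmetry, $\len A=\len A'\ns\len A''$ in this case.

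The object $H(Z)$ is noetherian for each $Z\in\langle G\rangle$, and $\ell(Z)=\len H(Z)$ satisfies (1)--(3). The last assertion follows by induction on $\ell$.
\end{proof}

\subsection{The descent lemma}

From now until the end of Section 4, we assume that $\D$ satisfies the chain condition. We consider a morphism together with a decomposition $C=C'\oplus C''$ of its cone, that is, an exact triangle
\begin{equation}\label{eq:cone}
M\xrightarrow{\ f\ }N\xrightarrow{u=\binom{u'}{u''}}C'\oplus C''\xrightarrow{v=(v',v'')}M[1].
\end{equation}

\begin{lem}\label{lem:W}
Assume that $M$ and $N$ are indecomposable and that $f\neq0$. Then there are exact triangles
\begin{gather}
M\xrightarrow{\ a\ }W\xrightarrow{u'w}C'\xrightarrow{\ v'\ }M[1],\label{eq:W1}\\
W\xrightarrow{\ w\ }N\xrightarrow{\ u''\ }C''\xrightarrow{a[1]v''}W[1]\label{eq:W2}
\end{gather}
with the following properties.
\begin{enumerate}
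\item There is an exact triangle $M\to W\oplus W'\to N\to M[1]$ with $W'\neq0$.
\item For each nonzero direct summand $W_1$ of $W$, both $\Hom(M,W_1)$ and $\Hom(W_1,N)$ are nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
The two triangles come from the octahedral axiom for the composite of $u$ with the projection $C\to C''$.

Form exact triangles $W'\to N\xrightarrow{u'}C'\xrightarrow{r}W'[1]$ and $M\to E\to N\xrightarrow{v'u'}M[1]$. The octahedral axiom for the composite $v'u'$, together with \eqref{eq:W1}, gives an exact triangle $W'\to E\to W\to W'[1]$ whose last morphism is $\pm ru'w=0$. Thus $E\simeq W\oplus W'$. Since $u'f=0$ and $f\neq0$, the morphism $u'$ is not invertible. Hence $W'\neq0$, proving (1).

If $\Hom(M,W_1)=0$, then by \eqref{eq:W1} the projection $W\to W_1$ has the form $su'w$. So $su'\colon N\to W_1$ is a split epimorphism. It is invertible, because $N$ is indecomposable and split epimorphisms in $\D$ have kernels. This contradicts $su'f=0$. Dually, if $\Hom(W_1,N)=0$, then by \eqref{eq:W2} the inclusion $W_1\to W$ has the form $a\,v''[-1]\,t$. Then $v''[-1]\,t\colon W_1\to M$ is invertible, contrary to $f\,v''[-1]=0$.
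\end{proof}

\begin{lem}\label{lem:descent}
Let $\R$ be a class of pairs of indecomposable objects in $\langle G\rangle$. Assume that for each $(M,N)\in\R$ and each nonzero $f\colon M\to N$, the cone of $f$ has a decomposition \eqref{eq:cone} such that the object $W$ of Lemma \ref{lem:W} can be written as
$$W=W_1\oplus W_2\oplus W_3\quad\text{with}\quad (W_1,N)\in\R\ \text{ and }\ (M,W_2)\in\R.$$
Then $\Hom(M,N)=0$ for all $(M,N)\in\R$.
\end{lem}

\begin{proof}
Suppose not, and choose $(M,N)\in\R$ with $\Hom(M,N)\neq0$ such that $\ell(M)\ns\ell(N)$ is minimal. By Lemma \ref{lem:W}(2), we have $\Hom(W_1,N)\neq0$ and $\Hom(M,W_2)\neq0$. Minimality gives $\ell(W_1)\geq\ell(M)$ and $\ell(W_2)\geq\ell(N)$. By Lemma \ref{lem:W}(1), the objects $W$ and $W'$ lie in $\langle G\rangle$, and
$$\ell(M)\ns\ell(N)\leq\ell(W)<\ell(W\oplus W')\leq\ell(M)\ns\ell(N).$$
This is a contradiction.
\end{proof}

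\section{Paths and self-extensions}

In this section, we apply Lemma \ref{lem:descent} to three different classes $\R$. We abbreviate $S=S(\D)$.

\subsection{Shortening paths}

\begin{lem}\label{lem:short}
Let $X\to M_0\to N_0\to Y$ be three nonzero morphisms, with $M_0$ and $N_0$ indecomposable. Put $G=M_0\oplus N_0$. Then there is an indecomposable object $Z\in\langle G\oplus G[1]\rangle$ with $\Hom(X\oplus X[1],Z)\neq0$ and $\Hom(Z,Y)\neq0$.
\end{lem}

\begin{proof}
Suppose that there is no such $Z$. Let $\R$ consist of the pairs $(M,N)$ of indecomposable objects in $\langle G\rangle$ with $\Hom(X,M)\neq0$ and $\Hom(N,Y)\neq0$. Take such a pair and a nonzero morphism $M\to N$. Its cone lies in $\langle G\oplus G[1]\rangle$. It therefore decomposes as $C'\oplus C''$ with $\Hom(X[1],C')=0=\Hom(C'',Y)$.

By \eqref{eq:W1} and \eqref{eq:W2}, the maps $\Hom(X,M)\to\Hom(X,W)$ and $\Hom(N,Y)\to\Hom(W,Y)$ are injective. So a decomposition of $W$ into indecomposable objects has a summand $W_1$ with $\Hom(X,W_1)\neq0$ and a summand $W_2$ with $\Hom(W_2,Y)\neq0$. By our supposition, these are different summands. Lemma \ref{lem:descent} now gives $\Hom(M_0,N_0)=0$, a contradiction.
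\end{proof}

\begin{cor}\label{cor:short}
If there is a path from $X[1]$ to $X$, then there are nonzero morphisms $X[n]\to Y\to X$ with $n\geq1$ and $Y$ indecomposable.
\end{cor}

\begin{proof}
We remove each step of the form $X_i=X_{i-1}[1]$ by applying $[1]$ to the preceding part of the path. This gives a chain of nonzero morphisms between indecomposable objects from $X[n]$ to $X$, with $n\geq1$. Inserting identities, we may assume that its length is at least two. If it is longer, we apply Lemma \ref{lem:short} to the first three morphisms. This lowers the length by one and replaces $n$ by $n$ or $n+1$.
\end{proof}

\subsection{The existence of self-extensions}

We use the following observation. If $n\notin S$, then a nonzero morphism $C\to C[n]$ has a nonzero component between two \emph{different} summands in any decomposition of $C$ into indecomposable objects.

\begin{prop}\label{prop:neg}
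Let $M_0,N_0$ be indecomposable, let $G=M_0\oplus N_0$, and let $d\in\Z$. Assume that
$$\Hom(M_0,N_0)\neq0,\quad \Hom(N_0,M_0[d])\neq0,\quad \Hom(G,G[i])=0\ \text{ for } i<d.$$
Then $S$ contains $d$ or $d-1$.
\end{prop}

\begin{proof}
Suppose that it contains neither. Note that $\Hom(A,B[i])=0$ for all $A,B\in\langle G\rangle$ and $i<d$. Let $\R$ consist of the pairs $(M,N)$ of indecomposable objects in $\langle G\rangle$ with $\Hom(N,M[d])\neq0$. Take such a pair, nonzero morphisms $f\colon M\to N$ and $g\colon N\to M[d]$, and an exact triangle $M\xrightarrow{f}N\xrightarrow{u}C\xrightarrow{v}M[1]$.

Since $d\notin S$, we have $gf=0$. So $g=g_1u$ for some nonzero $g_1\colon C\to M[d]$. From $\Hom(N,N[d])=0=\Hom(M[1],N[d])$ we get $\Hom(C,N[d])=0$. Hence $g_1$ factors through $v[d-1]$, and $\Hom(C,C[d-1])\neq0$. As $d-1\notin S$, there are a decomposition $C=C'\oplus C''$ and a nonzero morphism $\gamma\colon C'\to C''[d-1]$. We apply Lemma \ref{lem:W} to this decomposition.

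We have $\Hom(M[1],C[d-1])=0$, because $\Hom(M,N[d-2])$ and $\Hom(M,M[d-1])$ vanish. Therefore $\gamma u'w\neq0$ by \eqref{eq:W1}. Since $\Hom(W,N[d-1])=0$, the triangle \eqref{eq:W2} shows that this morphism stays nonzero after composition with $a[d]\,v''[d-1]$. In other words,
$$a[d]\,g'\,w\neq0,\qquad\text{where}\quad g'=v''[d-1]\,\gamma\,u'\colon N\longrightarrow M[d].$$
This is a morphism $W\to W[d]$, and $d\notin S$. So we can write $W=W_1\oplus W_2\oplus W_3$, with $W_1,W_2$ indecomposable, such that $a_1[d]\,g'\,w_2\neq0$. Here $a_1\colon M\to W_1$ and $w_2\colon W_2\to N$ are the components of $a$ and $w$. The nonzero morphisms $a_1[d]\,g'$ and $g'w_2$ show that $(W_1,N)$ and $(M,W_2)$ belong to $\R$. By Lemma \ref{lem:descent}, we obtain the contradiction $\Hom(M_0,N_0)=0$.
\end{proof}

\begin{prop}\label{prop:pos}
Let $M_0,N_0$ be indecomposable, let $G=M_0\oplus N_0$, and let $d\in\Z$. Assume that
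$$\Hom(M_0,N_0)\neq0,\quad \Hom(M_0,N_0[d])\neq0,\quad \Hom(G,G[i])=0\ \text{ for } i>d.$$
Then $S$ contains $d$ or $d+1$.
\end{prop}

\begin{proof}
Suppose that it contains neither. Now $\Hom(A,B[i])=0$ for all $A,B\in\langle G\rangle$ and $i>d$. Let $\R$ consist of the pairs $(M,N)$ of indecomposable objects in $\langle G\rangle$ with $\Hom(M,N[d])\neq0$. Take such a pair, nonzero morphisms $f\colon M\to N$ and $h\colon M\to N[d]$, and an exact triangle $(f,u,v)$ with third term $C$.

Since $\Hom(N,N[d])=0$, the morphism $h$ does not factor through $f$. Thus $h\,v[-1]\neq0$. From $\Hom(M,M[d])=0=\Hom(N[-1],M[d])$ we get $\Hom(C[-1],M[d])=0$. Hence $u[d]\,h\,v[-1]\colon C[-1]\to C[d]$ is nonzero. As $d+1\notin S$, there are a decomposition $C=C'\oplus C''$ and a nonzero morphism $\kappa\colon C''[-1]\to C'[d]$. We apply Lemma \ref{lem:W} to this decomposition.

We have $\Hom(N[-1],C[d])=0$, because $\Hom(N,N[d+1])$ and $\Hom(N,M[d+2])$ vanish. By \eqref{eq:W2}, it follows that $\kappa=\kappa_1\,a\,v''[-1]$ for some $\kappa_1\colon W\to C'[d]$. Since $\Hom(W,M[d+1])=0$, the triangle \eqref{eq:W1} gives $\kappa_1=(u'w)[d]\,\theta$ for some $\theta\colon W\to W[d]$. In particular, $w[d]\,\theta\,a\neq0$.

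Decompose $W$ into indecomposable objects. The diagonal components of $\theta$ vanish, as $d\notin S$. So there are two different summands $W_1,W_2$ with $w_2[d]\,\theta_{21}\,a_1\neq0$, where $\theta_{21}\colon W_1\to W_2[d]$ is the component of $\theta$. Then $(W_1,N)$ and $(M,W_2)$ belong to $\R$, and Lemma \ref{lem:descent} gives a contradiction.
\end{proof}

We call an object $G$ \emph{bounded below} if $\Hom(G,G[i])=0$ for $i\ll0$, and \emph{bounded above} if this holds for $i\gg0$. It is \emph{half-bounded} if it has at least one of these properties. If $G$ is bounded below, then so is every object of $\thick(G)$.

\begin{cor}\label{cor:pos}
Assume that the set $S$ is bounded above. Then it is bounded below, and every half-bounded object is bounded below.
\end{cor}

\begin{proof}
Let $s$ be an upper bound of $S$. Let $M,N$ be indecomposable with $\Hom(M\oplus N,(M\oplus N)[i])=0$ for $i>s$. Assume that $\Hom(M,N[-n])\neq0$ with $n\geq0$, and let $t$ be maximal with $\Hom(M,N[t])\neq0$. We claim that $n+t\leq s$. Otherwise Proposition \ref{prop:pos} applies to $M$, $N[-n]$ and $d=n+t$, and yields an element of $S$ larger than $s$.

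For $M=N$ we have $t\geq0$, so the claim shows that $-s$ is a lower bound of $S$. If $G$ is bounded above, we enlarge $s$ and apply the claim to the finitely many pairs of summands in a decomposition of $G$ into indecomposable objects. It follows that $G$ is bounded below.
\end{proof}

For two objects $A$ and $B$, put
$$e(A,B)=\sup\{n\in\Z\mid\Hom(A[n],B)\neq0\}.$$
Then $e(A[i],B[j])=e(A,B)+j-i$, and $e(A',B')\leq e(A,B)$ for $A'\in\langle A\rangle$ and $B'\in\langle B\rangle$. The next result shows that one negative self-extension produces many others.

\begin{prop}\label{prop:gaps}
Let $X$ be indecomposable, and assume that $m=e(X,X)$ is finite and positive. Then among any $m+2$ consecutive negative integers, at least one lies in $S$.
\end{prop}

\begin{proof}
For an integer $c\geq m$, we say that an indecomposable object $Y$ has \emph{type} $c$ if
$$e(X,Y)=0,\qquad e(Y,X)=c,\qquad e(Y,Y)\leq c.$$
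In this case, Proposition \ref{prop:neg} applies to $X$, $Y$ and $d=-c$. Hence $S$ contains $-c$ or $-c-1$. The object $X[-m]$ has type $2m$, and $S$ contains $0$ and $-m$. So it suffices to construct, from an object $Y$ of type $c$, an object of type $c+m$ or $c+m+1$.

There are nonzero morphisms $X\to Y\to X[-c]\to X[-c-m]$. Put $G=Y\oplus X[-c]$. Then $e(X,G)=0$, $e(G,X)=c+m$ and $e(G,G)=c$. The object $Z\in\langle G\oplus G[1]\rangle$ given by Lemma \ref{lem:short} therefore satisfies
$$j:=e(X,Z)\in\{0,1\},\qquad e(Z,X)=c+m,\qquad e(Z,Z)\leq c+1.$$
Thus $Z[-j]$ has type $c+m+j$.
\end{proof}

\section{Characterizations by self-extensions}

In this section, we prove the main results. We start with the following special case.

\begin{lem}\label{lem:main}
Assume that every object of $\D$ is bounded below and that $S(\D)$ contains no negative integer. Then $\D$ is hereditary.
\end{lem}

\begin{proof}
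Otherwise, by Theorem \ref{thm:CR}, there is a path from $X[1]$ to $X$ for some indecomposable object $X$. Corollary \ref{cor:short} gives an indecomposable object $Y$ with $c=e(X,Y)+e(Y,X)\geq1$. Both summands are finite, since $X\oplus Y$ is bounded below. After shifting $Y$, we have $e(X,Y)=0$ and $e(Y,X)=c$. Moreover, $e(X,X)=e(Y,Y)=0$. By Proposition \ref{prop:neg}, the set $S(\D)$ contains $-c$ or $-c-1$, a contradiction.
\end{proof}

\begin{thm}\label{thm:A}
Let $\D$ be a triangulated category satisfying the chain condition. Then either $S(\D)\subseteq\{0,1\}$, or $S(\D)$ is unbounded both from above and from below. In the first case, $\thick(G)$ is hereditary for every half-bounded object $G$.
\end{thm}

\begin{proof}
Assume that $S(\D)$ is bounded on one side. By Corollary \ref{cor:pos}, it is bounded below. Then $e(X,X)$ is finite for every indecomposable object $X$, and Proposition \ref{prop:gaps} forces $e(X,X)=0$. So $S(\D)$ contains no negative integer.

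If $G$ is bounded below, then $\thick(G)$ is hereditary by Lemma \ref{lem:main}. This applies to each indecomposable object, and hence $S(\D)\subseteq\{0,1\}$ by \eqref{eq:deg}. Finally, every half-bounded object is bounded below, again by Corollary \ref{cor:pos}.
\end{proof}

\begin{thm}\label{thm:B}
Let $\D$ be a triangulated category satisfying the chain condition, in which every object is half-bounded. The following statements are equivalent:
\begin{enumerate}
\item $\D$ is hereditary.
\item There is a class $\mathcal{A}$ of objects with $\D=\add(\bigcup_{n\in\Z}\mathcal{A}[n])$, such that $\Hom(A,A[m])=0$ for each $A\in\mathcal{A}$ and $m<0$.
\item $\Hom(X,X[n])=0$ for all indecomposable $X$ and all $n<0$.
\item $\Hom(X,X[n])=0$ for all indecomposable $X$ and all $n\geq2$.
\item The set $S(\D)$ is bounded from below or from above.
\end{enumerate}
If every object is bounded below, they are also equivalent to:
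\begin{enumerate}
\item[(6)] There are arbitrarily long intervals of negative integers which do not meet $S(\D)$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:CR}(1) and \eqref{eq:deg}, statement (1) implies all the others. In (2), each indecomposable object is a shift of an object in $\mathcal{A}$, which gives ``$(2)\Rightarrow(3)$''. Each of (3) and (4) implies (5).

For ``$(5)\Rightarrow(1)$'', we have $S(\D)\subseteq\{0,1\}$ by Theorem \ref{thm:A}. Every object is then bounded below by Corollary \ref{cor:pos}, and Lemma \ref{lem:main} applies. Under the additional assumption, Proposition \ref{prop:gaps} gives ``$(6)\Rightarrow(3)$''.
\end{proof}

\begin{rem}
(1) All the assumptions, including the additional one, hold for any thick subcategory of a triangulated category having a bounded $t$-structure with a noetherian heart.

(2) If $\D$ is a block, the boundedness assumption for (1)--(5) may be weakened. It is enough to have one indecomposable object $X$ such that $X\oplus Y$ is half-bounded for every indecomposable $Y$. Indeed, (5) then implies that each $\thick(X\oplus Y)$ is hereditary. By \eqref{eq:deg} and Corollary \ref{cor:short}, there is no path from $X[1]$ to $X$, and Theorem \ref{thm:CR}(2) applies.
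\end{rem}

For a left noetherian ring $R$, let $R\text{-mod}$ be the category of finitely generated left modules and $R\text{-proj}$ the subcategory of projective ones. We call $R$ \emph{piecewise hereditary} if $\mathbf{D}^b(R\text{-mod})$ is hereditary.

\begin{cor}\label{cor:ring}
For a left noetherian ring $R$, the following statements are equivalent:
\begin{enumerate}
\item $R$ is piecewise hereditary.
\item No indecomposable perfect complex has a nonzero self-extension of negative degree.
\item No indecomposable perfect complex has a nonzero self-extension of degree at least two.
\item The set $S(\mathbf{K}^b(R\text{\rm-proj}))$ is bounded from below or from above.
\end{enumerate}
\end{cor}

\begin{proof}
Only ``$(4)\Rightarrow(1)$'' needs a proof. By Theorem \ref{thm:B}, the category $\mathbf{K}^b(R\text{-proj})$ is hereditary. We apply \eqref{eq:deg} to the summands of $R$ and use $H^i(X)=\Hom(R,X[i])$. This gives a number $n$ such that the cohomology of each indecomposable perfect complex lies in $n$ consecutive degrees.

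Let $L$ be a finitely generated module, and let $P_n\to\cdots\to P_0$ be the beginning of a resolution of $L$ by finitely generated projective modules. This complex has cohomology only in degrees $0$ and $-n$. So each of its indecomposable summands has cohomology in a single degree. Hence $L$ is a direct summand of it in the derived category, and is therefore perfect. We conclude that $\mathbf{D}^b(R\text{-mod})=\mathbf{K}^b(R\text{-proj})$.
\end{proof}

A complex of projective modules concentrated in $r+1$ consecutive degrees has no self-extensions of degree $n$ with $|n|>r$. Thus a left noetherian ring of finite strong global dimension satisfies (4). For finite dimensional algebras, this recovers the theorem of \cite{HZ}.

\section{Counterexamples}

In this section, we show that neither assumption in Theorem \ref{thm:B} can be omitted, and that no fixed finite set of degrees suffices as a test.

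\subsection{The boundedness assumption}

We use the following result of Keller \cite[Subsection 9.9]{Ke}. Let $\mathcal{H}$ be a small hereditary abelian category over a field, with finite dimensional $\Hom$ and $\Ext^1$ spaces. Let $F$ be an autoequivalence of $\mathbf{D}^b(\mathcal{H})$ with a dg lift. Assume that for each indecomposable $U\in\mathcal{H}$, we have $F^jU\in\mathcal{H}$ for only finitely many $j$. Assume also that, for some fixed $r$, the $F$-orbit of each indecomposable object meets $\bigcup_{n=0}^{r}\mathcal{H}[n]$. Then the orbit category $\mathbf{D}^b(\mathcal{H})/F$, whose morphism spaces are $\bigoplus_{j\in\Z}\Hom(X,F^jY)$, is triangulated, and the projection is a triangle functor.

\begin{prop}\label{prop:elliptic}
There is a Hom-finite Krull--Schmidt triangulated category $\D$ over $\mathbb{C}$ which is not hereditary, although $S(\D)\subseteq\{0,1\}$.
\end{prop}

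\begin{proof}
Let $E$ be a complex elliptic curve, identified with $\mathrm{Pic}^0(E)$. Choose points $x,y\in E$ which are linearly independent over $\Z$. Let $\sigma$ be the autoequivalence of $\mathrm{coh}\,E$ given by pulling back along the translation by $x$ and tensoring with the line bundle corresponding to $y$. By Keller's theorem, $\D=\mathbf{D}^b(\mathrm{coh}\,E)/\sigma[2]$ is triangulated. It is Hom-finite, and
$$\Hom_\D(X,Y[n])=\bigoplus_{j\in\Z}\Ext^{n+2j}_E(X,\sigma^jY)$$
for coherent sheaves $X$ and $Y$.

By Atiyah's classification \cite{At}, an indecomposable sheaf $X$ is an iterated self-extension of a single stable sheaf $T$, where simple torsion sheaves count as stable. Let $T$ have rank $r$ and degree $d$. Then $\sigma^jT$ is stable of the same rank and degree, and its determinant differs from that of $T$ by $j(ry-dx)\in\mathrm{Pic}^0(E)$. For $j\neq0$, the two sheaves are therefore not isomorphic. So there are no nonzero morphisms between them in either direction, and no extensions by Serre duality. It follows that $\Hom_\D(X,X[n])=\Ext^n_E(X,X)$. Hence $\D$ is Krull--Schmidt with $S(\D)\subseteq\{0,1\}$.

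For a simple torsion sheaf $T$, we have $\Hom_\D(\mathcal{O}_E,T[n])\neq0$ for every even $n$. By \eqref{eq:deg}, the category $\D$ is not hereditary.
\end{proof}

We do not know a classification of the Hom-finite non-hereditary blocks with $S(\D)\subseteq\{0,1\}$.

\subsection{Graded quivers}

Let $A$ be the path algebra over a field $k$ of a finite quiver whose arrows $\alpha$ have degrees $|\alpha|\leq0$. We view $A$ as a dg algebra with zero differential. Let $\mathbf{D}_{\rm fd}(A)$ be the derived category of dg modules with finite dimensional total cohomology. It has a standard bounded $t$-structure.

Since $A$ is graded hereditary, each object is isomorphic to its cohomology. For graded modules $X,Y$, there are exact sequences
\begin{equation}\label{eq:graded}
0\to\Ext^1_{\rm gr}(X,Y[n-1])\to\Hom(X,Y[n])\to\Hom_{\rm gr}(X,Y[n])\to0,
\end{equation}
whose left-hand terms form an ideal of square zero; see \cite[Section 3]{KYZ}. In particular, an indecomposable finite dimensional graded module has a finite dimensional local endomorphism algebra in $\mathbf{D}_{\rm fd}(A)$. By the standard projective resolution, $\Ext^1_{\rm gr}(X,Y[n])$ is a quotient of the space of families of linear maps $X_i\to Y_j$ of degree $n+|\alpha|$, indexed by the arrows $\alpha\colon i\to j$.

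\begin{exm}
Let $A=k[t]$ with $|t|=-p<0$. Then $\D=\mathbf{D}_{\rm fd}(A)$ satisfies all the assumptions of Theorem \ref{thm:B}. Its indecomposable objects are the shifts of the modules $k[t]/(t^m)$. By \eqref{eq:graded}, every element of $S(\D)$ is congruent to $0$ or $1$ modulo $p$, and $-p\in S(\D)$. So $\D$ is not hereditary. For large $p$, the set $S(\D)$ avoids any given finite subset of $\Z\setminus\{0,1\}$.
\end{exm}

\subsection{The chain condition}

The idea of the last construction is to break up every object with unwanted self-extensions, while keeping the other objects indecomposable.

A \emph{marked quiver} is a finite quiver $Q$, possibly with oriented cycles, together with two distinct vertices $a$ and $b$. We write $\mathrm{rep}\,Q$ for its finite dimensional representations over $k$.

\begin{lem}\label{lem:Phi}
Let $Q$ be a marked quiver and let $V\in\mathrm{rep}\,Q$. There are a marked quiver $Q'$ and a faithful exact functor $\Phi\colon\mathrm{rep}\,Q\to\mathrm{rep}\,Q'$, with $(\Phi X)_a=X_a$ and $(\Phi X)_b=X_b$, such that for each $X$ there is an algebra homomorphism
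$$\rho=(\rho_1,\rho_2)\colon\End(\Phi X)\longrightarrow\End(X)\times\End(X)$$
with the following properties.
\begin{enumerate}
\item We have $\theta_a=\rho_1(\theta)_a$ and $\theta_b=\rho_2(\theta)_b$ for all $\theta\in\End(\Phi X)$.
\item The kernel of $\rho$ has square zero.
\item A pair $(\varphi,\psi)$ lies in the image of $\rho$ if and only if $\varphi-\psi$ factors through a finite direct sum of copies of $V$.
\end{enumerate}
\end{lem}

\begin{proof}
We identify a representation with its total space, and let $x$ run through the trivial paths and the arrows of $Q$. Put $P=\Hom_k(V,X)$, and define $\partial_x\in\End_k(P)$ by $\partial_x\beta=x\beta-\beta x$. A basis of $V$ identifies $P$ with $X^r$, with inclusions $\iota_j$ and projections $\pi_j$.

The quiver $Q'$ has six vertices $a,b,t,s,p,q$. At these, $\Phi X$ has the spaces
$$X_a,\qquad X_b,\qquad X,\qquad X,\qquad P\oplus P,\qquad P^r\oplus X.$$
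There is one arrow for each of the following maps:
\begin{enumerate}
\item[(i)] the action of $x$ at $t$, and the action of $x$ at $s$;
\item[(ii)] the projection $X\to X_a$ from $t$ to $a$, and the projection $X\to X_b$ from $s$ to $b$;
\item[(iii)] from $t$ to $p$ and from $t$ to $q$, the inclusion of each copy of $X$ in the first summand;
\item[(iv)] from $p$ to $s$ and from $q$ to $s$, the projection onto each copy of $X$ in the second summand;
\item[(v)] the maps $\partial_x\oplus0$ and $0\oplus\partial_x$ at $p$;
\item[(vi)] from $q$ to $p$, the maps $(\beta_1,\dots,\beta_r;\xi)\mapsto(\beta_j,\iota_j\xi)$ for $1\leq j\leq r$;
\item[(vii)] from $q$ to $t$, the map $(\beta_1,\dots,\beta_r;\xi)\mapsto\xi+\sum_j\pi_j\beta_j$.
\end{enumerate}
This defines a faithful exact functor.

Let $\theta$ be a family of linear endomorphisms of the six spaces, and put $\varphi=\theta_t$ and $\psi=\theta_s$. It commutes with (i) and (ii) exactly when $\varphi,\psi\in\End(X)$, $\theta_a=\varphi_a$ and $\theta_b=\psi_b$. It commutes with (iii) and (iv) exactly when
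$$\theta_p=\begin{pmatrix}\varphi&h\\0&\psi\end{pmatrix},\qquad\theta_q=\begin{pmatrix}\varphi&h'\\0&\psi\end{pmatrix},$$
where $\varphi$ and $\psi$ act diagonally, and where $h\colon P\to P$ and $h'=(h'_j)\colon X\to P^r$ are linear. Given this, the conditions imposed by (v), (vi) and (vii) are
$$\partial_xh=0=h\partial_x,\qquad h'_j=h\iota_j,\qquad\varphi-\psi=\sum_j\pi_jh\iota_j.$$
Hence $\rho(\theta)=(\varphi,\psi)$ satisfies (1) and (2).

The common kernel of the $\partial_x$ consists of the morphisms of representations $V\to X$. The linear forms on $P$ are the maps $\beta\mapsto\tr(\alpha\beta)$ with $\alpha\in\Hom_k(X,V)$. Such a form vanishes on the images of all $\partial_x$ if and only if $\alpha$ is a morphism of representations. So the first condition means that $h(\beta)=\sum_l\tr(\alpha_l\beta)\gamma_l$ for finitely many morphisms $\alpha_l\colon X\to V$ and $\gamma_l\colon V\to X$. In this case, $\sum_j\pi_jh\iota_j=\sum_l\gamma_l\alpha_l$. This proves (3).
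\end{proof}

\begin{prop}\label{prop:KS}
There is a Krull--Schmidt triangulated category $\D$ with a bounded $t$-structure which is not hereditary, although $S(\D)\subseteq\{0,1\}$ and each indecomposable object has its cohomology in two consecutive degrees.
\end{prop}

\begin{proof}
Let $k$ be a finite field. For a marked quiver $Q$, take two copies $Q^j$, $j\in\Z/2$, with all arrows in degree zero. For each $j$, add an arrow $z_j$ of degree $-1$ from the vertex $b$ of $Q^j$ to the vertex $a$ of $Q^{j+1}$. Let $\D(Q)=\mathbf{D}_{\rm fd}(A)$, where $A$ is the resulting graded path algebra.

The formulas in Lemma \ref{lem:Phi} make sense for arbitrary complexes of representations. Applying them to both copies and keeping the maps $z_j$, we obtain a functor on dg modules which commutes with shifts, cones and cohomology. It induces a $t$-exact triangle functor $\Phi\colon\D(Q)\to\D(Q')$.

We call a finite dimensional graded module \emph{short} if, for some $j$ and $d$, it consists of a representation $Y$ of $Q^j$ in degree $d$ with $Y_a=0$, a representation $Z$ of $Q^{j+1}$ in degree $d-1$ with $Z_b=0$, and a map $z_j\colon Y_b\to Z_a$. We allow $Y$ or $Z$ to be zero. The functor $\Phi$ preserves short modules. In a short module $X$, the space at each vertex lies in a single degree, and the space at the source of $z_{j+1}$ is zero. Therefore $\Hom_{\rm gr}(X,X[n])$ and $\Ext^1_{\rm gr}(X,X[n])$ vanish for $n\neq0$. By \eqref{eq:graded}, we have $\Hom(X,X[n])=0$ for $n\neq0,1$.

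We call a representation $U$ of $Q$ \emph{one-sided} if $U_a=0$ or $U_b=0$. We will use Lemma \ref{lem:Phi} only for representations $V$ with no one-sided indecomposable summand.

\emph{Step 1.} We claim that $\Phi$ sends each indecomposable short module $X=(Y,Z,z_j)$ to an indecomposable one.

A graded endomorphism of $\Phi X$ is a pair $(\theta,\theta')\in\End(\Phi Y)\times\End(\Phi Z)$ with $\theta'_az_j=z_j\theta_b$. By Lemma \ref{lem:Phi}(1), sending it to $(\rho_2(\theta),\rho_1(\theta'))$ defines an algebra homomorphism $\End_{\rm gr}(\Phi X)\to\End_{\rm gr}(X)$. If $\rho_2(\theta)=0$, then $\rho_1(\theta)$ factors through a sum of copies of $V$. As $Y$ and $V$ have no common indecomposable summand, $\rho_1(\theta)$ lies in the radical of $\End(Y)$. So $\theta$ is nilpotent by Lemma \ref{lem:Phi}(2). The same argument applies to $\theta'$. Hence the kernel of our homomorphism contains no nonzero idempotent, and the claim follows.

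\emph{Step 2.} For each finite dimensional graded module $X$, we can choose $V$ such that $\Phi X$ is a direct sum of short modules.

Let $X^{j,d}$ be the representation of $Q^j$ in degree $d$. Decompose all the $X^{j,d}$ into indecomposable representations, and let $V$ be the direct sum of those summands $U$ which are not one-sided. For each such $U$, the pair $(1,0)$ lies in the image of $\rho$. It lifts to an idempotent $\theta$ of $\Phi U$, and $\theta_a=1$, $\theta_b=0$. So $\Phi U$ is a sum of two one-sided representations. The one-sided summands of $X^{j,d}$ stay one-sided. Thus $\Phi X^{j,d}=Y^{j,d}\oplus Z^{j,d}$ with $Y^{j,d}_a=0=Z^{j,d}_b$, and $\Phi X$ is the direct sum of the short modules $(Y^{j,d},Z^{j+1,d-1},z_j)$.

\emph{Step 3.} Let $Q_0$ be the quiver $a\to c\to b$. Each category $\D(Q)$ has only countably many isomorphism classes. Using Step 2 and a diagonal enumeration, we construct a sequence
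$$\D(Q_0)\xrightarrow{\Phi_0}\D(Q_1)\xrightarrow{\Phi_1}\D(Q_2)\longrightarrow\cdots$$
in which every object of every term eventually becomes a direct sum of short modules. Let $\D$ be the direct limit. It is a triangulated category with a bounded $t$-structure.

Each object of $\D$ is a finite direct sum of images of indecomposable short modules. By Step 1, the endomorphism ring of such an image is a direct limit of finite dimensional local algebras, and hence is local. So $\D$ is Krull--Schmidt, and these images are its indecomposable objects. They have cohomology in two consecutive degrees, and $S(\D)\subseteq\{0,1\}$.

\emph{Step 4.} It remains to show that $\D$ is not hereditary.

Consider the indecomposable representations $M=(k\to k\to0)$ and $N=(0\to k\to k)$ of $Q_0$. Let $M_j$ and $N_j$ be their copies on $Q_0^j$ in degree zero. They are short, so they remain indecomposable in $\D$. There is a nonzero morphism $N_j\to M_j$. It is nonzero on cohomology at every stage, since the functors of Lemma \ref{lem:Phi} are faithful. Taking $z_j=1$ gives an extension of graded modules
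$$0\longrightarrow M_{j+1}[1]\longrightarrow X_j\longrightarrow N_j\longrightarrow0.$$
It splits at no stage, since $z_j$ stays nonzero. So its connecting morphism $N_j\to M_{j+1}[2]$ is nonzero in $\D$. If $\D$ were hereditary, \eqref{eq:deg} would give
$$\delta(M_j)\geq\delta(N_j)\geq\delta(M_{j+1})+1$$
for both $j\in\Z/2$, which is impossible.
\end{proof}

\vskip10pt

\noindent{\bf Historical Remarks}\quad For a morphism in a hereditary abelian category, with $C'$ its cokernel and $C''[-1]$ its kernel, the object $W$ of Lemma \ref{lem:W} is the one used by Happel and Ringel \cite[Lemma 4.1]{HR}. The induction in Lemma \ref{lem:descent} is modelled on the study of almost hereditary algebras in \cite[Chapter II]{HRS}, which was extended to noetherian rings in \cite{SKT}. The idea of modifying a path by passing to cones is taken from \cite{HZ}. The example in Proposition \ref{prop:elliptic} was suggested by the nonvanishing triple Massey products on elliptic curves studied in \cite{Po}.

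\end{document}
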